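\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{protocol}{Protocol}
\numberwithin{equation}{section}

\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\lucky}{\operatorname{lucky}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\ppp}{\mathbf{p}}

\title[Magic dilations of minimal matroids and Young diagrams]
{Magic dilations of minimal matroids\\ and Young diagrams}
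\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Konoike's conjecture on the smallest dilation of the base polytope of a
minimal matroid that has a magic positive Ehrhart polynomial. It was previously
known for sufficiently large ground sets. More generally, we show that a dilation
of the order polytope of a Young diagram is magic positive exactly when the
dilation factor is at least the size of a longest chain of the diagram. The proof
rests on an identity of Fomin and Kirillov, and it interprets the magic
coefficients by a lucky statistic on reduced words. By means of an integral
formula, we also determine the exact threshold for the hypersimplices
$\Delta_{k,2k+1}$. Finally, we show that the result on Young diagrams does not
extend to skew shapes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Minimal matroids are the connected matroids with the fewest bases for their rank
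and size. For $1\le k<n$, the minimal matroid $T_{k,n}$ is the graphic matroid of
a cycle with $k+1$ edges in which one edge has been replaced by $n-k$ parallel
copies. Its base polytope is
\begin{equation}\label{eq:minimal}
\mathcal{P}(T_{k,n})=\Big\{\mathbf{x}\in[0,1]^n:\ \sum_{i=1}^n x_i=k,\quad
\sum_{i=k+1}^n x_i\le 1\Big\}.
\end{equation}
Ferroni \cite{ferroni} computed the Ehrhart polynomials of these polytopes and
proved that their coefficients are positive.

This article is about a stronger kind of positivity. Recall that the Ehrhart
polynomial of a $d$-dimensional lattice polytope $\mathcal{P}\subseteq\R^n$ is the
polynomial of degree $d$ that satisfies
$\ehr_{\mathcal{P}}(t)=|t\mathcal{P}\cap\Z^n|$ for all positive integers $t$. Any
real polynomial $f$ of degree $d$ has a unique expansion
\begin{equation}\label{eq:magic}
f(t)=\sum_{i=0}^d c_i\,t^i(1+t)^{d-i}.
\end{equation}
The numbers $c_i$ are its \emph{magic coefficients}, and $f$ is \emph{magic
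positive} if none of them is negative \cite{ferroni-higashitani}. We apply the same
term to $\mathcal{P}$ when $f=\ehr_{\mathcal{P}}$. By a theorem of Br\"and\'en
\cite{branden}, a magic positive polytope has a real-rooted $h^*$-polynomial.

In contrast with the positivity of the ordinary coefficients, magic positivity is
sensitive to dilation. Konoike \cite{konoike-dilated} proved that if
$\ehr_{\mathcal{P}}$ has positive coefficients, then $c\mathcal{P}$ is magic
positive for all large $c$, and that no bound on $c$ in terms of the dimension
alone is possible. The least positive integer $c$ that works is the
\emph{m-index} of $\mathcal{P}$. Konoike conjectured that the m-index of
$\mathcal{P}(T_{k,n})$ is $n-k$ when $2k\le n$. Chen, Crigler, Ding, Paquin and
Schennach \cite{ccdps} recently confirmed this for sufficiently large $n$, through
an asymptotic analysis of the magic coefficients. Our first result settles the
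conjecture in all cases, and allows real dilation factors.

\begin{theorem}\label{thm:minimal}
Let $1\le k<n$ and let $c>0$ be a real number. The polynomial
$\ehr_{\mathcal{P}(T_{k,n})}(ct)$ is magic positive if and only if
$c\ge\max\{k,n-k\}$. In particular, Konoike's conjecture holds.
\end{theorem}

We obtain this as the case of hooks in a theorem about all Young diagrams. Let
$\lambda$ be a nonempty partition. Its \emph{order polytope} $\Ord(\lambda)$
consists of the fillings of the diagram of $\lambda$ with numbers in $[0,1]$ that
weakly decrease along rows and columns. Its \emph{height}
\[
h(\lambda):=\max\{\lambda_i+i-1:\ \lambda_i>0\}
\]
is the number of cells in a longest chain of the diagram.

\begin{theorem}\label{thm:young}
Let $\lambda$ be a partition of $\ell\ge1$ with height $h$. For a real number
$c>0$, write
\[
\ehr_{\Ord(\lambda)}(ct)=\sum_{i=0}^{\ell}c_i\,t^i(1+t)^{\ell-i}.
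\]
\begin{enumerate}
\item If $c<h$, then some $c_i$ is negative.
\item If $c=h$, then $c_0,\dots,c_{\ell-1}$ are positive and $c_\ell=0$.
\item If $c>h$, then every $c_i$ is positive.
\end{enumerate}
Moreover, if $c\ge h$ is an integer, then $\ell!\,c_i$ is the number of pairs
$(\aaa,\ppp)$ with exactly $i$ lucky cars, where $\aaa$ is a reduced word of the
dominant permutation of shape $\lambda$ and $\ppp\in[c]^\ell$ is a list of
preferences.
\end{theorem}

Dominant permutations are recalled in Section~\ref{sec:background}, and lucky cars
are defined in Section~\ref{sec:words}. Br\"and\'en's theorem now gives the
following.

\begin{corollary}\label{cor:realrooted}
The $h^*$-polynomial of $c\,\Ord(\lambda)$ is real-rooted for every integer
$c\ge h(\lambda)$. The $h^*$-polynomial of $c\,\mathcal{P}(T_{k,n})$ is
real-rooted for every integer $c\ge\max\{k,n-k\}$.
\end{corollary}

The proof of Theorem~\ref{thm:young} is short, because most of the work is done by
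an identity of Fomin and Kirillov \cite{fomin-kirillov}. That identity writes
$\ehr_{\Ord(\lambda)}$ as a sum of products of linear factors. Our observation is
that all these factors become magic positive at the dilation $c=h$, and that the
root $-h$ rules out every smaller dilation.

Uniform matroids lie at the other extreme from minimal matroids. Their base
polytopes are the hypersimplices
$\Delta_{k,n}=\{\mathbf{x}\in[0,1]^n:\sum_i x_i=k\}$. Here we use an integral
formula, and find a second family of matroids for which the threshold is given by
a negative integer root of the Ehrhart polynomial.

\begin{theorem}\label{thm:hyper}
Let $k\ge1$ and let $c>0$ be a real number. The polynomial
$\ehr_{\Delta_{k,2k+1}}(ct)$ is magic positive if and only if $c\ge2$.
\end{theorem}

We do not determine the m-index of a general hypersimplex; see
Question~\ref{q:hyper}.

\subsection*{Outline}
Section~\ref{sec:background} collects the background. Section~\ref{sec:words}
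contains the proofs of Theorems~\ref{thm:minimal} and~\ref{thm:young}, and
Section~\ref{sec:hyper} contains the proof of Theorem~\ref{thm:hyper}. In
Section~\ref{sec:final} we show that Theorem~\ref{thm:young} fails for skew shapes,
and we pose two questions.

\subsection*{Related work}
The identity of Fomin and Kirillov comes from Macdonald's reduced word formula for
Schubert polynomials \cite{macdonald}. It shows directly that
$\ehr_{\Ord(\lambda)}$ has positive coefficients. Ferroni, Morales and Panova
\cite{fmp} extended that positivity to skew shapes. Lucky cars were enumerated by
Gessel and Seo \cite{gessel-seo}. The reading of the magic coefficients of a
product of linear factors as a count of lucky cars is taken from Avila, Ferroni
and Morales \cite{afm}, who used it for Pitman--Stanley polytopes. Ohsugi and
Tsuchiya \cite{ohsugi-tsuchiya} proved that the central slice
$\{\mathbf{x}\in[-1,1]^n:\sum_i x_i=0\}$ is magic positive, answering a question
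from \cite{konoike-reflexive}. For $n=2k$ this slice is a translate of
$2\Delta_{k,2k}$. Theorem~\ref{thm:hyper} concerns the nearest slices that are not
central.

\section{Background and notation}\label{sec:background}

We write $[c]=\{1,\dots,c\}$.

\subsection{The magic basis}

For a real polynomial $f$ of degree at most $d$, set
\[
\M_d(f)(s):=(1-s)^d f\Big(\frac{s}{1-s}\Big).
\]
If $f$ is expanded as in \eqref{eq:magic}, then $\M_d(f)=\sum_i c_i s^i$. The map
$\M_d$ is linear, and the definition gives
\begin{equation}\label{eq:rules}
\M_{d+e}(fg)=\M_d(f)\,\M_e(g),\qquad
\M_1(\alpha t+\beta)=\beta+(\alpha-\beta)s,
\end{equation}
whenever $\deg f\le d$ and $\deg g\le e$. We need two standard facts.

\begin{lemma}\label{lem:basic}
Let $f$ be a nonzero real polynomial.
\begin{enumerate}
\item If $f(-h)=0$ for some $h>0$, then $f(ct)$ is not magic positive for $0<c<h$.
\item If $f(t)$ is magic positive, then so is $f(ct)$ for every $c\ge1$.
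\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\deg f$. For $t<-1$, each of the polynomials $t^i(1+t)^{d-i}$ is nonzero
and has sign $(-1)^d$. Hence a nonzero magic positive polynomial has no real root
smaller than $-1$. Since $f(ct)$ vanishes at $-h/c$, this proves (1). For (2),
observe that $ct$ and $1+ct=(1+t)+(c-1)t$ are nonnegative combinations of $t$ and
$1+t$.
\end{proof}

The \emph{$h^*$-polynomial} of a $d$-dimensional lattice polytope $\mathcal{P}$ is
$(1-z)^{d+1}\sum_{t\ge0}\ehr_{\mathcal{P}}(t)z^t$.

\begin{theorem}[{\cite{branden}, see \cite[Thm.~4.19]{ferroni-higashitani}}]
\label{thm:branden}
If $\mathcal{P}$ is magic positive, then its $h^*$-polynomial is real-rooted.
\end{theorem}

\subsection{Plane partitions and reduced words}

Let $\lambda$ be a partition of $\ell$ with $r$ nonzero parts. The polytope
$\Ord(\lambda)$ is a lattice polytope of dimension $\ell$. The lattice points of
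$t\,\Ord(\lambda)$ are the plane partitions of shape $\lambda$ with entries in
$\{0,1,\dots,t\}$.

Let $\sigma_i$ be the transposition $(i,\,i+1)$. A \emph{reduced word} of a
permutation $w$ is a shortest sequence $\aaa=(a_1,\dots,a_m)$ such that
$w=\sigma_{a_1}\cdots\sigma_{a_m}$. The set of these words is denoted by
$\Red(w)$. The \emph{dominant permutation} $w_\lambda$ is the permutation whose
Lehmer code is $\lambda$. It has length $\ell$ and the reduced factorization
\begin{equation}\label{eq:word}
w_\lambda=(\sigma_{\lambda_1}\cdots\sigma_2\sigma_1)
(\sigma_{\lambda_2+1}\cdots\sigma_3\sigma_2)\cdots
(\sigma_{\lambda_r+r-1}\cdots\sigma_{r+1}\sigma_r).
\end{equation}

\begin{theorem}[Fomin--Kirillov \cite{fomin-kirillov}]\label{thm:fk}
For every nonnegative integer $t$, the number of plane partitions of shape
$\lambda$ with entries in $\{0,1,\dots,t\}$ equals
\[
\frac{1}{\ell!}\sum_{\aaa\in\Red(w_\lambda)}(t+a_1)(t+a_2)\cdots(t+a_\ell).
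\]
\end{theorem}

Replacing each entry $x$ by $t-x$ gives the equivalent statement for reverse plane
partitions.

\subsection{Hypersimplices}

The hypersimplex $\Delta_{k,n}$ has dimension $n-1$. Inclusion--exclusion on the
upper bounds of the coordinates gives its Ehrhart polynomial.

\begin{theorem}[Katzman \cite{katzman}]\label{thm:katzman}
For $1\le k<n$,
\[
\ehr_{\Delta_{k,n}}(t)=\sum_{r=0}^{k-1}(-1)^r\binom nr
\binom{(k-r)t+n-1-r}{n-1}.
\]
\end{theorem}

\section{Magic positivity and a lucky statistic on reduced words}\label{sec:words}

Throughout this section, $\lambda$ is a partition of $\ell\ge1$ and
$h=h(\lambda)$. We first find the largest letter in the reduced words of
$w_\lambda$. We then expand Theorem~\ref{thm:fk} in the magic basis, and finally
specialize to hooks.

\subsection{The largest letter}

\begin{lemma}\label{lem:letters}
Every word in $\Red(w_\lambda)$ has its letters in $[h]$ and contains the letter
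$h$. Some word in $\Red(w_\lambda)$ contains the letter $h$ exactly once.
\end{lemma}

\begin{proof}
The largest letter in \eqref{eq:word} is $\max_{i\le r}(\lambda_i+i-1)=h$. Any two
reduced words of a permutation are connected by commutation and braid moves, and
these moves preserve the set of letters that occur. This proves the first
assertion.

It follows that $w_\lambda\in\mathfrak S_{h+1}$. It also follows that $w_\lambda$
does not fix $h+1$, since otherwise it would have a reduced word without the letter
$h$. Let $j\le h$ be the position of the value $h+1$ in $w_\lambda$. Multiplying on
the right by $\sigma_j,\sigma_{j+1},\dots,\sigma_h$ in turn moves this value to the
last position, and each step removes exactly one inversion. Therefore
$w_\lambda=u\,\sigma_h\sigma_{h-1}\cdots\sigma_j$, where $u\in\mathfrak S_h$ and
the lengths add. A reduced word of $u$ followed by $(h,h-1,\dots,j)$ has the
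required property.
\end{proof}

\subsection{The lucky statistic}

\begin{protocol}
Fix an integer $c\ge h$ and a word $\aaa\in\Red(w_\lambda)$. A street has $c$
spaces, and $\ell$ cars visit it one at a time. While car $j$ is there, the spaces
$1,\dots,a_j$ are closed and all the others are free. Given a list of preferences
$\ppp\in[c]^\ell$, car $j$ is \emph{lucky} if the space $p_j$ is free, that is, if
$p_j>a_j$. We write $\lucky(\aaa,\ppp)$ for the number of lucky cars.
\end{protocol}

\begin{proposition}\label{prop:expansion}
For every real number $c>0$,
\begin{equation}\label{eq:expansion}
\ell!\,\M_\ell\big(\ehr_{\Ord(\lambda)}(ct)\big)
=\sum_{\aaa\in\Red(w_\lambda)}\ \prod_{j=1}^{\ell}\big(a_j+(c-a_j)s\big).
\end{equation}
If $c\ge h$ is an integer, the right-hand side equals
$\sum_{\aaa\in\Red(w_\lambda)}\sum_{\ppp\in[c]^\ell}s^{\lucky(\aaa,\ppp)}$.
\end{proposition}

\begin{proof}
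Theorem~\ref{thm:fk} is an identity between polynomials in $t$, so
\begin{equation}\label{eq:fk}
\ell!\,\ehr_{\Ord(\lambda)}(ct)
=\sum_{\aaa\in\Red(w_\lambda)}\prod_{j=1}^\ell(ct+a_j).
\end{equation}
Each summand has exactly $\ell$ linear factors, and \eqref{eq:rules} gives
\eqref{eq:expansion}. Now let $c\ge h$ be an integer. By Lemma~\ref{lem:letters}
we have $1\le a_j\le c$. Hence car $j$ has $a_j$ unlucky preferences and $c-a_j$
lucky ones, independently of the other cars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:young}]
By Lemma~\ref{lem:letters}, every summand of \eqref{eq:fk} has the factor $ct+h$.
Thus $\ehr_{\Ord(\lambda)}(-h)=0$, and (1) follows from Lemma~\ref{lem:basic}(1).

If $c>h$, then every linear factor in \eqref{eq:expansion} has two positive
coefficients. This proves (3).

Let $c=h$. All the factors in \eqref{eq:expansion} have nonnegative coefficients.
A factor with $a_j=h$ is the constant $h$, and every other factor has two positive
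coefficients. Each word contains the letter $h$, so each product has degree at most
$\ell-1$, and $c_\ell=0$. A word that contains $h$ exactly once contributes a
positive amount to each of $c_0,\dots,c_{\ell-1}$. This proves (2).

The last assertion of the theorem is the second part of
Proposition~\ref{prop:expansion}.
\end{proof}

\subsection{Minimal matroids}

\begin{lemma}\label{lem:hook}
Let $1\le k<n$, and let $\lambda$ be the hook $(n-k,1^{k-1})$. Then
$\ehr_{\mathcal{P}(T_{k,n})}=\ehr_{\Ord(\lambda)}$.
\end{lemma}

\begin{proof}
Let $\mathbf{x}$ be a lattice point of $t\,\mathcal{P}(T_{k,n})$, and put
$y_i=t-x_i$ for $i\le k$. By \eqref{eq:minimal}, the numbers $y_1,\dots,y_k$ and
$x_{k+1},\dots,x_n$ are nonnegative integers that satisfy
\[
y_1+\dots+y_k=x_{k+1}+\dots+x_n=m\qquad\text{for some } 0\le m\le t.
\]
Conversely, every such choice gives a lattice point of $t\,\mathcal{P}(T_{k,n})$.
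Therefore
\[
\ehr_{\mathcal{P}(T_{k,n})}(t)
=\sum_{m=0}^t\binom{m+k-1}{k-1}\binom{m+n-k-1}{n-k-1}.
\]
The summand also counts the plane partitions of shape $\lambda$ whose corner entry
is $m$. Indeed, the first binomial coefficient counts the ways to fill the rest of
the first column, and the second counts the ways to fill the rest of the first
row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal} and
Corollary~\ref{cor:realrooted}]
The hook $(n-k,1^{k-1})$ has height $\max\{k,n-k\}$. Hence
Theorem~\ref{thm:minimal} follows from Lemma~\ref{lem:hook} and
Theorem~\ref{thm:young}. For a positive integer $c$ we have
$\ehr_{c\mathcal{P}}(t)=\ehr_{\mathcal{P}}(ct)$, so the corollary follows from
Theorem~\ref{thm:branden}.
\end{proof}

\begin{example}
The matroid $T_{2,5}$ corresponds to $\lambda=(3,1)$, which has height $3$. The
permutation $w_\lambda=4213$ has the three reduced words $3212$, $3121$ and $1321$.
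Thus
\[
24\,\ehr_{\mathcal{P}(T_{2,5})}(t)=(t+1)(t+2)(t+3)(3t+4).
\]
For $c=3$, the $3\cdot3^4=243$ pairs $(\aaa,\ppp)$ are enumerated by lucky cars as
\[
3(1+2s)(2+s)(4+5s)=24+90s+99s^2+30s^3.
\]
The coefficient of $s^4$ is zero, as Theorem~\ref{thm:young}(2) requires.
\end{example}

\section{Magic positivity for the hypersimplices
\texorpdfstring{$\Delta_{k,2k+1}$}{of size 2k+1}}\label{sec:hyper}

For hypersimplices we replace the sum over reduced words by an integral of
products. These products are not all magic positive. We show that the negative
coefficients at one point are outweighed by the coefficients at a reflected point.
Similar pairing arguments are familiar from correlation inequalities, as in
\cite{ginibre}.

\subsection{An integral formula}

\begin{lemma}\label{lem:integral}
Let $1\le k<n$, let $t\in\R$, and put $w=t+1$. Then
\[
\ehr_{\Delta_{k,n}}(t)=\frac{nw}{2\pi}\int_{-\infty}^{\infty}
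\ \prod_{\substack{-k<m<n-k\\ m\ne0}}\frac{iwy+m}{iy+m}\cdot
\frac{dy}{(k-iy)(n-k+iy)}.
\]
\end{lemma}

\begin{proof}
Consider the polynomials
\[
P(\xi)=\prod_{-k<m<n-k}(w\xi+m),\qquad Q(\xi)=\prod_{-k\le m\le n-k}(\xi+m).
\]
For $0\le r\le k-1$ we have
\[
\binom{(k-r)t+n-1-r}{n-1}=\frac{P(k-r)}{(n-1)!},\qquad
Q'(k-r)=(-1)^r\,r!\,(n-r)!.
\]
By Theorem~\ref{thm:katzman}, $\ehr_{\Delta_{k,n}}(t)$ is therefore $n$ times the
sum of the residues of $P/Q$ at $\xi=1,\dots,k$. These are all the zeros of $Q$ in
the open right half-plane. The function $P/Q$ has no pole on the imaginary axis,
because $P(0)=0$ and the zeros of $Q$ are simple. It is also $O(|\xi|^{-2})$ at
infinity. Closing the imaginary axis to the right, we obtain
\[
\ehr_{\Delta_{k,n}}(t)=-\frac{n}{2\pi}\int_{-\infty}^\infty
\frac{P(iy)}{Q(iy)}\,dy,
\]
which is the stated formula.
\end{proof}

For the rest of this section, let $n=2k+1$ and $K=k(k+1)$. On $(0,\infty)$ we use
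the finite positive measure
\[
d\nu(y)=\frac n\pi\cdot\frac{(y^2+K)\,dy}{(y^2+k^2)\,(y^2+(k+1)^2)}.
\]
For $b>0$, put $\tau_b(y)=(y^2-b^2)/(y^2+b^2)$.

\begin{proposition}\label{prop:hyper-magic}
We have
\[
\M_{2k}\big(\ehr_{\Delta_{k,2k+1}}(2t)\big)=(1+s)\int_0^\infty F(y,s)\,d\nu(y),
\]
where
\[
F(y,s)=\big(1+\tau_{\sqrt K}(y)\,s\big)\prod_{m=1}^{k-1}
\big(1+2\tau_m(y)\,s+s^2\big).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:integral} with $2t$ in place of $t$, so that $w=2t+1$. For
$1\le m\le k-1$, the factors indexed by $m$ and $-m$ multiply to
$(w^2y^2+m^2)/(y^2+m^2)$, which is even in $y$. The remaining part of the integrand
is
\[
\frac{iwy+k}{(y^2+k^2)(k+1+iy)},
\qquad\text{whose even part is}\qquad
\frac{wy^2+K}{(y^2+k^2)(y^2+(k+1)^2)}.
\]
Consequently
\[
\ehr_{\Delta_{k,2k+1}}(2t)=w\int_0^\infty\frac{wy^2+K}{y^2+K}
\prod_{m=1}^{k-1}\frac{w^2y^2+m^2}{y^2+m^2}\,d\nu(y).
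\]
The integrand is a polynomial in $t$ whose coefficients are bounded functions of
$y$, so we may apply $\M_{2k}$ under the integral sign. By \eqref{eq:rules}, we
have $\M_1(w)=1+s$ and $\M_1(1)=1-s$. Hence
\begin{align*}
\M_1(wy^2+K)&=y^2(1+s)+K(1-s)=(y^2+K)\big(1+\tau_{\sqrt K}(y)s\big),\\
\M_2(w^2y^2+m^2)&=y^2(1+s)^2+m^2(1-s)^2=(y^2+m^2)\big(1+2\tau_m(y)s+s^2\big).
\end{align*}
Multiplying these identities proves the proposition.
\end{proof}

\subsection{A reflection argument}

\begin{lemma}\label{lem:reflect}
The measure $\nu$ is invariant under $y\mapsto K/y$. Moreover, for $y\ge\sqrt K$
the polynomial $F(y,s)+F(K/y,s)$ has nonnegative coefficients in $s$.
\end{lemma}

\begin{proof}
Since $K^2=k^2(k+1)^2$, we can write
\[
d\nu(y)=\frac n\pi\cdot
\frac{y+K/y}{y^2+(K/y)^2+k^2+(k+1)^2}\cdot\frac{dy}{y}.
\]
This proves the invariance.

Write $y=\sqrt K\,e^u$ with $u\ge0$. For $0<b\le\sqrt K$, put
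$v=\log(\sqrt K/b)\ge0$. Then
\[
|\tau_b(K/y)|=|\tanh(v-u)|\le\tanh(v+u)=\tau_b(y).
\]
This applies to $b=1,\dots,k-1$ and to $b=\sqrt K$. So each coefficient of a factor
of $F(K/y,s)$ is bounded in absolute value by the corresponding coefficient of the
corresponding factor of $F(y,s)$. By the triangle inequality, the same holds for
the two products. Their sum therefore has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
By Proposition~\ref{prop:hyper-magic} and Lemma~\ref{lem:reflect},
\[
\M_{2k}\big(\ehr_{\Delta_{k,2k+1}}(2t)\big)
=(1+s)\int_{\sqrt K}^\infty\big(F(y,s)+F(K/y,s)\big)\,d\nu(y)
\]
has nonnegative coefficients. By Lemma~\ref{lem:basic}(2),
$\ehr_{\Delta_{k,2k+1}}(ct)$ is magic positive for every $c\ge2$.

At $t=-2$, the summand indexed by $r$ in Theorem~\ref{thm:katzman} has the factor
$\binom{r}{2k}$, which is zero because $0\le r<k$. Thus
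$\ehr_{\Delta_{k,2k+1}}(-2)=0$, and Lemma~\ref{lem:basic}(1) excludes every $c<2$.
\end{proof}

\begin{remark}
For $n=2k$, the same computation gives
\[
\M_{2k-1}\big(\ehr_{\Delta_{k,2k}}(2t)\big)=(1+s)\,\frac{2k}{\pi}\int_0^\infty
\prod_{m=1}^{k-1}\big(1+2\tau_m(y)s+s^2\big)\frac{dy}{y^2+k^2}.
\]
The reflection $y\mapsto k^2/y$ then recovers the theorem of Ohsugi and Tsuchiya
\cite{ohsugi-tsuchiya} on the central slice when $n$ is even.
\end{remark}

\section{Final remarks}\label{sec:final}

\subsection{Failure of the height bound for skew shapes}

Order polytopes of skew shapes have Ehrhart polynomials with positive coefficients
\cite{fmp}, so they also have an m-index. This index can exceed the height. Let
$Z_n$ be the zigzag poset on $n$ elements. It is the cell poset of a ribbon, and it
has height $2$ for $n\ge2$.

\begin{proposition}\label{prop:zigzag}
For all sufficiently large $n$, the polytope $2\,\Ord(Z_n)$ is not magic positive.
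\end{proposition}

\begin{proof}
For a poset $P$, let $\Omega_P(x)$ be its order polynomial, so that
$\ehr_{\Ord(P)}(t)=\Omega_P(t+1)$. Write
$\Omega_{Z_n}(x)=\alpha_1x+\alpha_2x^2+\cdots$, and let $c_0,\dots,c_n$ be the magic
coefficients of $2\,\Ord(Z_n)$. All maximal chains of $Z_n$ have two elements, so
$\Omega_{Z_n}(-1-x)=(-1)^n\Omega_{Z_n}(x)$; see \cite[Sec.~3.15]{stanley}. Setting
$t=-1-x$ in \eqref{eq:magic} therefore gives
\[
\Omega_{Z_n}(2x)=\sum_{i=0}^n c_i\,(1+x)^i x^{n-i}.
\]
Comparing the coefficients of $1$, $x$ and $x^2$, we find
\begin{equation}\label{eq:zigzag}
c_n=0,\qquad c_{n-1}=2\alpha_1,\qquad c_{n-2}=4\alpha_2-2(n-1)\alpha_1.
\end{equation}

By \cite{fmp}, the order polynomial of a connected skew shape with $a$ rows and $b$
columns has linear coefficient $(a-1)!\,(b-1)!/(a+b-1)!$. For a zigzag with $j$
elements, of either orientation, this coefficient is
\[
\beta_j=\frac{1}{j\binom{j-1}{\lfloor(j-1)/2\rfloor}}
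=\Theta\big(2^{-j}j^{-1/2}\big).
\]
In particular $\alpha_1=\beta_n$.

Next, compare the coefficients of $xy$ in the identity
\[
\Omega_{Z_n}(x+y)=\sum_I\Omega_I(x)\,\Omega_{Z_n\setminus I}(y),
\]
where $I$ runs over the order ideals of $Z_n$. The order polynomial of an empty or
disconnected poset has no linear term. So only those ideals contribute for which
$I$ and its complement are both nonempty and connected. There is exactly one such
ideal for each edge of the zigzag. Hence
\[
2\alpha_2=\sum_{j=1}^{n-1}\beta_j\beta_{n-j}
=O\Big(2^{-n}\sum_{j=1}^{n-1}\frac1{\sqrt{j(n-j)}}\Big)=O(2^{-n}).
\]
On the other hand, $(n-1)\alpha_1=\Theta(2^{-n}\sqrt n)$. By \eqref{eq:zigzag}, the
coefficient $c_{n-2}$ is negative for large $n$.
\end{proof}

The first dilation of an order polytope that has an interior lattice point is the
one by the height plus one. This suggests a possible replacement for
Theorem~\ref{thm:young}.

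\begin{question}
Is the m-index of the order polytope of a skew shape of height $h$ always at most
$h+1$?
\end{question}

\subsection{Other hypersimplices}

Let $2k\le n$. If $t$ is a positive integer with $kt<n$, then $t\Delta_{k,n}$ has
no lattice point in its relative interior. By Ehrhart reciprocity and
Lemma~\ref{lem:basic}(1), the m-index of $\Delta_{k,n}$ is at least
$\lfloor(n-1)/k\rfloor$. This bound is attained for $n=2k+1$ by
Theorem~\ref{thm:hyper}. It is also attained for $k=1$, by
Theorem~\ref{thm:minimal}. When $n>2k+1$, the integrand in
Lemma~\ref{lem:integral} has several unpaired factors, and the argument of
Lemma~\ref{lem:reflect} no longer applies.

\begin{question}\label{q:hyper}
For $2k\le n$, is the m-index of $\Delta_{k,n}$ equal to $\lceil(n-1)/k\rceil$?
\end{question}

\end{document}
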